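\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title{Percolation transition and cluster masses in the ballistic deposition of two-state grains on a flat substrate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grains carrying a spin, which is up with probability $q$, are deposited ballistically on a one dimensional substrate. Simulations by Trojan and Ausloos indicate that the up spins percolate at high $q$, and that the cluster mass distribution then changes from an exponential to a power law. The model is treated rigorously here for zero contact energy and no relaxation. The transition is proved to survive the thermodynamic limit, with $1/2\le q_c<1$. For $q$ close to $1$ there is a unique infinite up cluster, and the spanning probability tends to $1$. In that range the mass distribution of finite clusters has a tail between $\exp(-C\sqrt n)$ and $C\exp(-n^c)$. It is therefore neither exponential nor a power law.
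\end{abstract}

\maketitle

\section{INTRODUCTION}

Trojan and Ausloos \cite{TA,TA2} describe a pile of anisotropic grains by a magnetic ballistic deposition ($q$-MBD) model. A spin represents the orientation of each grain, $q$ is the probability of the up direction, and $\beta J$ is a contact energy. On $100$ columns, for several values of $\beta J$ including $0$, they observe that the up spins span the pile when $q$ is high. They also report that the cluster masses follow an exponential law at low $q$ and a power law at high $q$. Lateral percolation in thin deposits has likewise been studied numerically \cite{Leb}.

It is not obvious that such a transition persists in an infinite pile, even for $\beta J=0$. The deposit consists of tree-like branches separated by cracks, and cutting a few necks might disconnect it. A crack along a high step of the surface is unlikely to close. Moreover the slope is conserved, so high steps are correlated over long distances.

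Rigorous work on ballistic deposition has mainly concerned the height. It includes a law of large numbers \cite{Sep}, bounds on fluctuations \cite{Pen,Sud}, and the existence of a stationary surface, obtained from a bound on the mean step \cite{Cha}. Such bounds do not exclude a thin chain of high steps running across the whole pile. To our knowledge the inequality $q_c<1$ has not been proved for any value of $\beta J$.

We prove it for $\beta J=0$ without relaxation (case I of \cite{TA}), and we show that there is no power law near $q=1$. Several ideas are borrowed. Concentration comes from a martingale of Aldous \cite{Ald}, applied to ballistic deposition by Sudijono \cite{Sud}. Steps 2 and 4 of Lemma~\ref{split} adapt the parallel trials and the change of measure used to prove differentiability of limit shapes in first- and last-passage percolation \cite{OAI,JRS}. Controlling optimal paths by curvature goes back to Newman \cite{New}. The counting of cracks is in the spirit of \cite{BHS}.

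Sect.~\ref{sec:proc} defines the model. The theorem and its proof are in Sect.~\ref{sec:res}, and Sect.~\ref{sec:con} lists what remains open.

\section{DEPOSITION PROCEDURE}\label{sec:proc}

For $\beta J=0$ and no relaxation the pile is built as follows.
\begin{enumerate}
\item Heights are counted in half lattice units. The sites are the pairs $(x,H)\in\ZZ^2$ with $H\ge0$ and $H\equiv x\pmod 2$. The neighbours of $(x,H)$ are $(x,H\pm2)$ and $(x\pm1,H\pm1)$. The substrate occupies the lowest site of every column.
\item Each column has an independent Poisson clock of rate one. A grain is dropped along the column whenever its clock rings.
\item The grain sticks at its first contact. Thus a ring at $x$ changes the height $h(x,t)$ of the top grain by
\begin{equation}\label{rule}
h(x)\to\max\{h(x)+2,\ h(x-1)+1,\ h(x+1)+1\}.
\end{equation}
The new grain touches exactly the top grains of the columns attaining this maximum.
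\item Every grain, including those of the substrate, is independently up with probability $q$.
\end{enumerate}

We study two quantities. The \emph{spanning probability} $P_L$ is the probability that touching up grains in columns $1,\dots,L$ join the substrate to a height of $L$ lattice units. For integer $t\ge0$, $\mathcal N_n(x,t)$ is the mean number of grains that land in column $x$ during $[t,t+1]$ and end up in a finite up cluster of mass at least $n$. It corresponds to $\sum_{s\ge n}sN_s$, where $N_s$ is the cluster histogram of \cite{TA}.

We use the path representation of the heights \cite{Sep,Pen}, with the clocks extended to negative times. A \emph{path} $\gamma:[u,u']\to\ZZ$ is right-continuous, has jumps $\pm1$, and may jump into a column only when that column rings. Its weight $w$ counts the rings at points $(\gamma(t),t)$ with $u<t\le u'$. A ring counts $1$ if the path jumps there and $2$ otherwise. The duration is $\tau=u'-u$ and the displacement is $z=\gamma(u)-\gamma(u')$. By (\ref{rule}),
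\begin{equation}\label{var}
h(x,u')=\max_{\gamma(u')=x}\{h(\gamma(u),u)+w(\gamma)\},\qquad 0\le u\le u'.
\end{equation}
No two columns ring simultaneously, so two paths that exchange order must meet.

Going backward from a point, the extreme columns reachable by paths recede as Poisson processes of rate one. A \emph{ring chain} is a time-ordered sequence of rings whose consecutive columns differ by at most one. In a time interval of length $t$,
\begin{equation}\label{chain}
\PP(\text{a chain of $n$ rings ends in a given column})\le (3t)^n/n!\le e^{9t-n}.
\end{equation}

\section{ANALYTICAL RESULTS}\label{sec:res}

\begin{theorem}
There are $q_1<1$ and $c>0$ such that the following hold, with $C$ depending only on $q$.
\begin{enumerate}
\item[(a)] For $q\le1/2$ there is almost surely no infinite up cluster. For $q<1/2$, $\mathcal N_n(x,t)\le Ce^{-n/C}$.
\item[(b)] For $q\ge q_1$ there is almost surely exactly one infinite up cluster, and it meets the substrate. Moreover $P_L\ge1-C\exp(-L^c)$. This bound also holds on $L$ columns ($L$ even) with periodic boundary conditions.
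\item[(c)] For $q_1\le q<1$, all $x,t$ and all $n\ge1$,
\[
\exp(-C\sqrt n)\le\mathcal N_n(x,t)\le C\exp(-n^c).
\]
\end{enumerate}
In particular the threshold for an infinite up cluster satisfies $1/2\le q_c<1$.
\end{theorem}

We first show that the growth velocity bends at infinitely many tilts. Each bend carries a bound on the surface slope from one length scale to a smaller one. High steps are thereby confined to a sparse set defined by local events. Cracks close at a positive rate outside this set, and a Peierls argument completes the proof. The positive constants $c,C$ may change from line to line.

\subsection{Growth velocity}

For a tilt $s$, let $M_s(t)$ be the maximum of $w+sz$ over paths of duration $t$ ending at a given point. Concatenating optimal paths backward in time shows that $\EE M_s(t)$ is superadditive. By (\ref{chain}) it is $O(t)$. Hence
\[
v(s)=\lim_{t\to\infty}\EE M_s(t)/t=\sup_t\EE M_s(t)/t
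\]
is finite. The function $v$ is convex and even. The motion of the extreme reachable columns shows that it is $1$-Lipschitz and that $v(s)\ge|s|$. The \emph{excess} of a path,
\[
X_s=w+sz-v(s)\tau,
\]
is additive under concatenation.

\begin{lemma}\label{conc}
Fix $S$ and $0<\delta<1/2$. There is $c>0$ such that for $|s|\le S$, large integer $t$ and any point $p$, the following hold with probability at least $1-\exp(-t^c)$.
\begin{enumerate}
\item[(i)] Every subpath of a path of duration $t$ ending at $p$ has $X_s\le t^{1/2+\delta}$.
\item[(ii)] For each integer $\tau\le t$, some path of duration $\tau$ ending at $p$ has $X_s\ge-t^{1/2+\delta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $p=(0,0)$. Let $f_r(y)$ be the largest weight of a path from $(y,-r)$ to $p$, or $-\infty$ if there is none. This is a Markov process in $r$. A ring at $y$ replaces $f(y)$ by $f(y)+2$ and $f(y\pm1)$ by $\max\{f(y\pm1),f(y)+1\}$. These maps increase $f$ and preserve order.

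Let $T_b$ be the time at which $M(r)=\max_y\{f_r(y)+sy\}$ reaches $b$. Before $T_b$, a ring at $y$ lowers the expected remaining time by some $d_y\ge0$. Conditioning on the next ring gives $\sum_yd_y=1$. So the martingale $\mu_r=\EE[T_b\mid f_{r'},\,r'\le r]$ has jumps at most $1$ and predictable quadratic variation at most $r$. Bernstein's inequality for such martingales \cite{DZ} reads
\[
\PP(|\mu_r-\EE T_b|\ge\lambda)\le2\exp\bigl[-\lambda^2/(2r+2\lambda)\bigr].
\]
Note that $\mu_r=T_b$ if $T_b\le r$, and $\mu_r\ge r$ otherwise.

Let $b$ be a median of $M(t)$ and let $\lambda=t^{1/2+\delta/2}$. The events $T_b\le t$ and $T_{b+1}>t$ each have probability at least $1/2$. Hence $\EE T_b\le t+\lambda$ and $\EE T_{b+1}\ge t-\lambda$. Outside probability $\exp(-t^c)$ it follows that $M(t+2\lambda)\ge b$ and $M(t-2\lambda)<b+1$. By (\ref{chain}), we may also assume $M(t+2\lambda)-M(t-2\lambda)\le C\lambda$. Thus
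\[
\PP\bigl(|M(t)-\EE M(t)|>C\lambda\bigr)\le\exp(-t^c),
\]
where (\ref{chain}) controls the tails when the median is replaced by the mean.

Cut a path of duration $2t$ in the middle and take a union bound over the $O(t)$ reachable columns. This gives $\EE M(2t)\le2\EE M(t)+C\lambda$. Iterating yields $0\le v(s)t-\EE M(t)\le C\lambda$.

Now apply these estimates to all integer end points within distance $2t$ of $p$ and all integer durations in $[\sqrt t,t]$. By (\ref{chain}), shorter paths and fractional end pieces have $|X_s|\le C\sqrt t$ outside probability $\exp(-t^c)$.
\end{proof}

\subsection{Curvature of the velocity}

Let $\nu$ be the measure $v''$. It is even, and it is nonzero because $v$ is even and unbounded. Call a closed interval $I$ of length $\eta$ \emph{heavy} if $\nu(I)\ge\eta^2$.

\begin{lemma}\label{split}
For every $S$ there is an integer $\kappa\ge2$ with the following property. If $I\subset[-S,S]$ is heavy, of length $\eta\le1/\kappa$, then its $\eta$-neighbourhood contains two heavy intervals of length $\eta^\kappa$ at distance at least $10\eta^\kappa$ from each other.
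\end{lemma}

\begin{proof}
Suppose that there is a counterexample for each $\kappa=j^2$, and let $j\to\infty$. Put $N=\eta^{-j}$ and $\eta'=\eta^\kappa$. Then $\eta=N^{-o(1)}$, while $\eta'=N^{-j}$ is smaller than any fixed power of $N$.

By the pigeonhole principle, $I$ contains a heavy interval of length $\eta'$. Let $a$ be its centre. All heavy intervals of that length in the neighbourhood lie in $[a-12\eta',a+12\eta']$. The rest of the neighbourhood therefore has mass at most $\eta'$. So $v$ has an almost isolated kink at $a$. Precisely, there are $\theta_\pm\in[-1,1]$ with $\Delta=\theta_+-\theta_-\ge\eta^2/2$ such that
\begin{equation}\label{kink}
X_{a\pm\sigma}=X\pm\sigma(z-\theta_\pm\tau)+O(\eta'\tau),\qquad0\le\sigma\le\eta,
\end{equation}
where $X=X_a$. Put $\bar\theta=(\theta_++\theta_-)/2$.

All coordinates and parameters below are bounded by fixed powers of $N$, so the error in (\ref{kink}) is $o(1)$. An event is \emph{overwhelming} if its complement has probability $O(N^{-k})$ for every $k$. Polynomially many such events may be imposed at once. We write $A\prec B$ if, for each $\delta>0$, the event $A\le N^\delta B$ is overwhelming. For deterministic quantities this means that it holds for large $N$.

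A line has \emph{direction} $\theta$ if $z=\theta\tau$ along it. Consider the strip of duration $t$ and half-width $D\ge1$ around a line of direction $\theta_\pm$ starting at an integer point. Let $Y(t,D)$ be the largest $X$ of a path of duration $t$ inside it, or $-\infty$ if there is none. Disjoint strips give independent values.

\emph{Step 1: straight paths and links.} Suppose that a path of duration $T$ has $-X\prec\sqrt T$ and $-X_{a\pm\eta}\prec\sqrt T$ for one choice of sign. By Lemma~\ref{conc}(i), all its subpaths have $|X|,|X_{a\pm\eta}|\prec\sqrt T$. By (\ref{kink}) they all satisfy
\begin{equation}\label{straight}
|z-\theta_\pm\tau|\prec\sqrt T.
\end{equation}
Call such a path a \emph{road}. Roads of both signs end at any given point. Indeed, Lemma~\ref{conc}(ii) applies at the tilt $a\pm\eta/2$, and $X_{a\pm\eta/2}$ is, up to $o(1)$, the mean of $X$ and $X_{a\pm\eta}$, both of which are $\prec\sqrt T$.

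Call $\alpha\in(0,1]$ a \emph{link exponent} if the following holds for every fixed $b>0$ and integer $\ell\ge N^b$. Any two integer points with time difference $\ell$ and displacement $|z-\bar\theta\ell|\le\Delta\ell/4$ are joined by a path, called a link, with $-X\prec\ell^\alpha$.

The value $1$ is a link exponent. Since $|z|\le(1-\Delta/4)\ell$, the path that jumps toward the target column at every opportunity overwhelmingly arrives in time. It then waits, and its weight is nonnegative.

\emph{Step 2: a tail bound.} If $\alpha$ is a link exponent, then for $y\ge1$
\begin{equation}\label{tail}
\PP\bigl(Y(t,D)\ge y\bigr)\prec Dy^{-1/\alpha},\qquad \EE\,Y(t,D)^+\prec D^\alpha.
\end{equation}
Suppose that the probability exceeds $N^{2\delta}Dy^{-1/\alpha}$ along a subsequence. Put $\ell=\lceil N^{-\delta}y^{1/\alpha}\rceil$, so that $\ell\ge N^\delta D$. From any point, links of duration $\ell$ reach all starting points of at least $c\Delta\ell/D$ disjoint strips, each link having $X\ge-y/2$. The expected number of these strips with $Y\ge y$ is at least $c\Delta N^\delta$. Overwhelmingly there is one.

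Repeating this $n=(\ell+t)^2$ times gives a path of duration $n(\ell+t)$ with $X\ge n/2$. This contradicts Lemma~\ref{conc}(i). The argument allows arbitrary sequences $t,D,y$, so the first bound is uniform. Integrating it, and using (\ref{chain}) beyond a power of $N$, gives the second.

\emph{Step 3: if $\alpha$ is a link exponent, so is $\alpha/(1+\alpha)$.} Given $\ell$, put $D=\ell^{1/(1+\alpha)}$ and $B=D^\alpha=\ell/D$. Fix a small $\delta>0$.

For an integer $1\le t\le\ell$, let $n=\lceil D^2/t\rceil$. A road of duration $nt\le2D^2$ has $-X\prec D\le nB$. By (\ref{straight}), its $n$ pieces of duration $t$ lie in deterministic strips of half-width $DN^\delta$. Let $Y_1,\dots,Y_n$ be the values of these strips. Overwhelmingly $\sum Y_i\ge-nN^\delta B$. By (\ref{tail}) and Markov's inequality, $\sum Y_i^+\le2nN^{2\delta}B$ with probability at least $1/2$. When both hold, at least half of the $Y_i$ are at least $-6N^{2\delta}B$. Hence
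\[
\PP\bigl(Y(t,DN^\delta)\ge-6N^{2\delta}B\bigr)\ge1/5.
\]
Trying $N^\delta$ parallel strips, we overwhelmingly find such a crossing within distance $DN^{3\delta}$ of any prescribed segment of direction $\theta_\pm$.

Let $\ell_0=\lceil DN^{4\delta}\rceil$, which is $o(\ell)$. From the first of the two points to be joined, draw a broken line with directions $\bar\theta,\theta_+,\bar\theta,\theta_-,\bar\theta$ and integer durations $\ell_0,t_+,\ell_0,t_-,\ell_0$ summing to $\ell$. Its displacement is $\bar\theta\ell+\Delta(t_+-t_-)/2$. We can thus choose $t_\pm$ so that it ends within distance $2$ of the second point.

Use the crossings just found for the second and fourth segments, and links of exponent $\alpha$ for the other three. These links absorb the offsets, since $\Delta\ell_0\gg DN^{3\delta}$. The resulting path has $-X\prec N^{4\delta}B$. As $\delta$ is arbitrary, the claim follows.

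Starting from $1$, we conclude that $1/2,1/3,\dots$ are link exponents. We fix $\alpha=1/1000$.

\emph{Step 4: a change of measure.} Cut a road of direction $\theta_+$ and duration $N^3$ into $N^2$ pieces of duration $N$. The pieces lie in deterministic strips of half-width $N^2$. By (\ref{tail}) and Lemma~\ref{conc}, with probability tending to one every piece has $X\le N^{0.1}$ and $X_{a+\eta}\le N^{0.51}$. Both totals are at least $-N^{1.6}$. Each of the inequalities
\[
X\ge-5N^{0.1},\qquad X_{a+\eta}\ge-5N^{0.51}
\]
therefore fails for at most a fraction $1/6+o(1)$ of the pieces. Some piece satisfies both. By the argument for (\ref{straight}), it lies in the strip of half-width $N^{0.55}$ issued from its starting point. There are $O(N^4)$ possible starting points, so
\[
\PP\bigl(Y(N,N^{0.55})\ge-5N^{0.1}\bigr)\ge N^{-5}.
\]

Add independent rings at rate $N^{-0.8}$ in this strip. The best path receives a Poisson number of them with mean $N^{0.2}$, and each adds $2$ to its weight. Under the new law, $Y\ge N^{0.2}$ has probability at least $N^{-5}/2$. The likelihood ratio has second moment at most $\exp(N^{-1.6}\cdot3N^{1.55})\le2$. The Cauchy--Schwarz inequality gives $\PP(Y\ge N^{0.2})\ge N^{-11}$ under the original law. But (\ref{tail}) bounds this probability by $N^{-199}$, a contradiction.
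\end{proof}

\begin{lemma}\label{tilts}
There are tilts $s_0>m_0>s_1>m_1>\dots>0$ with the following property. Let $\phi_k^-$ and $\phi_k^+$ be the slopes of the chords of $v$ over $[s_{k+1},m_k]$ and $[m_k,s_k]$. Then
\[
\epsilon_k:=\min\{s_k-m_k,\ m_k-s_{k+1},\ \phi_k^+-\phi_k^-\}\ge\exp(-C\,1.1^k).
\]
\end{lemma}

\begin{proof}
Since $\nu\ne0$, some bounded set contains arbitrarily short heavy intervals. Take $S$ large. After one splitting by Lemma~\ref{split}, and a reflection if needed, we have a heavy interval of some small length $\eta$ inside $[5\eta,\infty)$. Under further splittings, the descendants of any interval stay within twice its length of it.

A round of $m$ successive splittings produces $2^m$ heavy intervals, separated by at least six times their common length. Set aside all but the leftmost, and start the next round from that one. List the intervals set aside from right to left as $I_0,I_1,\dots$, with lengths $\eta_k$. If $m$ is so large that $\kappa^{m/(2^m-1)}\le1.1$, then $\eta_k\ge\exp(-C\,1.1^k)$.

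Choose $m_k\in I_k$ and $s_0=\max I_0+\eta_0$. Let $s_{k+1}$ be the midpoint of the gap between $I_{k+1}$ and $I_k$, a gap of length at least $4\eta_k$. The difference $\phi_k^+-\phi_k^-$ is the $\nu$-integral of the tent function that equals $1$ at $m_k$ and vanishes at $s_{k+1}$ and $s_k$. The tent is at least $1/2$ on $I_k$, so $\epsilon_k\ge\eta_k^2/2$.
\end{proof}

\subsection{Surface steps}

Put $R_k=\lfloor R_0^{1.2^k}\rfloor$, with $R_0$ a large integer. Then $\epsilon_k\ge R_k^{-0.01}$. Writing $R=R_k$ and $E=R^{0.55}$, call an integer point $(x,u)$ \emph{$k$-regular} if the following hold at every $(y,u)$ with $|y-x|\le R$:
\begin{itemize}
\item paths of duration $R$ ending there stay within $3R$ of column $x$;
\item both conclusions of Lemma~\ref{conc} hold, with $t=R$ and error $E$, for the tilts $0,\pm s_k,\pm m_k,\pm s_{k+1}$.
\end{itemize}
This event fails with probability at most $\exp(-R^c)$. It depends only on the clocks within distance $3R+1$ of $(x,u)$.

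\begin{lemma}\label{barrier}
Let $(x,u)$ be $k$-regular. Suppose that either $0\le u\le R$, or $u>R$ and
\[
|h(y',u-R)-h(y,u-R)|\le s_{k+1}|y'-y|+R^{0.8}
\]
for all $y,y'$ within $3R$ of $x$. Then, for all $y,y'$ within $R^{0.9}$ of $x$,
\[
|h(y',u)-h(y,u)|\le s_k|y'-y|+3E.
\]
\end{lemma}

\begin{proof}
If $u\le R$, the tilt $0$ shows that both heights lie in $[v(0)u-E,\,v(0)u+E+1]$. Otherwise, by reflection, it suffices to bound $h(y',u)-h(y,u)$ from above for $y<y'$.

Let $\gamma$ be optimal in (\ref{var}) over $[u-R,u]$ for the point $(y',u)$. Let $\gamma_0$ have the same duration and end point, with $X_{s_{k+1}}(\gamma_0)\ge-E$. If $z(\gamma)>z(\gamma_0)$, optimality and the hypothesis give $X_{s_{k+1}}(\gamma)\ge-E-R^{0.8}$. Both paths satisfy
\[
(m_k-s_{k+1})(z-\phi_k^-R)=X_{m_k}-X_{s_{k+1}}\le E-X_{s_{k+1}}.
\]
Applying this to the one with the larger displacement gives $z(\gamma)\le\phi_k^-R+R^{0.82}$.

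Next take a path $\pi$ of duration $R$ ending at $(y,u)$, with $X_{s_k}(\pi)\ge-E$. Comparison with $X_{m_k}(\pi)\le E$ gives $z(\pi)\ge\phi_k^+R-R^{0.82}$. Since $(\phi_k^+-\phi_k^-)R\ge R^{0.99}$, the path $\pi$ starts to the right of $\gamma$. It ends to the left, so the two paths meet.

Let $\gamma_1,\pi_1$ be their parts after the meeting. Then $X_{s_k}(\gamma_1)\le E$ and $X_{s_k}(\pi_1)\ge-2E$. By (\ref{var}),
\[
h(y',u)-h(y,u)\le w(\gamma_1)-w(\pi_1)\le s_k(y'-y)+3E.\qedhere
\]
\end{proof}

The conclusion at level $k+1$ implies the hypothesis at level $k$, because $R_{k+1}^{0.9}\ge3R_k$ and $3R_{k+1}^{0.55}\le R_k^{0.8}$. Let $U_k$ be the set of $(x,u)\in\ZZ^2$ for which $(x,u-R_0-\dots-R_{k-1})$ is not $k$-regular, and put $U=\bigcup_kU_k$. For $(x,u)\notin U$ with $u\ge0$, start at the first $k$ with $u\le R_0+\dots+R_k$ and descend to level $0$. This gives
\begin{equation}\label{steps}
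|h(x+i,u)-h(x,u)|\le D_0:=3s_0+3R_0^{0.55},\qquad|i|\le3.
\end{equation}

\begin{lemma}\label{animal}
Given $\epsilon>0$, the following holds if $R_0$ is large. For every $m\ge1$, the probability that some connected set of $m$ sites of $\ZZ^2$ through a given site has at least $\epsilon m$ sites in $U$ is at most $\exp(-m^c)$.
\end{lemma}

\begin{proof}
Take $\sum_k1/R_k<\epsilon$. For some $k$ the set then has at least $m/R$ sites in $U_k$, where $R=R_k$. Among them are $j=\lceil m/(225R^3)\rceil$ sites at mutual sup-distances greater than $7R$. Their regularity events are independent.

Tile $\ZZ^2$ by squares of side $R^3$. The set meets a connected family of at most $Cj$ squares, for which there are at most $C^j$ choices. Within a family there are at most $(CjR^6)^j/j!$ choices of the $j$ sites. Level $k$ thus contributes at most
\[
\bigl(CR^6e^{-R^c}\bigr)^j\le\exp(-jR^c/2).
\]
Finally $jR^c\ge j^{c/6}R^c\ge(m/225)^{c/6}R^{c/2}$, so the sum over $k$ is at most $\exp(-m^{c/6})$.
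\end{proof}

\subsection{Percolation}

A grain is \emph{exposed} at $(x,t)$ if it is the top grain of column $x$ at time $t$. A \emph{bond} is a pair of adjacent columns. A \emph{crack} is a marker on a bond, and it reacts only to a grain that lands in one of the two columns and touches the top of the other. If this grain has no other contact, the crack jumps across the column of the grain to the next bond. Otherwise the crack dies. A crack is determined by its starting point and the subsequent deposition.

\begin{lemma}\label{kill}
Suppose that a crack is on the bond $(x,x+1)$ at time $u$ and that (\ref{steps}) holds. Conditionally on the past, there is an event of probability at least $p_0=p_0(D_0)>0$ on which the crack dies. It involves only the clocks of columns $x-3,\dots,x+3$ during $(u,u+1]$.
\end{lemma}

\begin{proof}
Say that $h(x)<h(x+1)$; the other case is the mirror image. Let $H$ be the least height with the parity of $x+1$ that is at least $\max_{|i|\le2}h(x+i)+2$. Let columns $x-1$ and $x+1$ ring until both have height exactly $H$. This is possible because the first ring in each does not exceed $H$ and every later one adds $2$. None of these grains affects the crack.

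Then let column $x$ ring once. The new grain touches both sides, so the crack dies. We have prescribed at most $C(D_0+1)$ rings, and we forbid all others in columns $x-2,\dots,x+2$.
\end{proof}

Divide space-time into blocks $Q=[iK,(i+1)K]\times[jK,(j+1)K]$, $j\ge0$, with $K$ a large integer. Let $Q^+$ consist of the columns within $25K$ of $Q$ during the times $[(j-2)K,(j+1)K]$. Substrate grains are considered to land at time $0$. A block is \emph{bad} if it has a defect of one of two types, and \emph{good} otherwise.
\begin{enumerate}
\item[I.] A down grain lands in $Q^+$; or a column of $Q^+$ does not ring during $[(j-2)K,(j-1)K]$; or $Q^+$ contains a chain of $20K$ rings after time $(j-1)K$.
\item[II.] $j\ge1$, and some crack survives in $Q^+$ from time $(j-1)K$ to time $jK$ with fewer than $20K$ jumps.
\end{enumerate}

\begin{lemma}\label{good}
The grains exposed in a good block $Q$ are up, and they are joined to each other by up grains that land in $Q^+$.
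\end{lemma}

\begin{proof}
Put $t_0=\max\{(j-1)K,0\}$. Let $\Lambda$ be the set of grains exposed in $Q^+$ from time $t_0$ on. They all land in $Q^+$ and are up. Call a bond \emph{broken} at a given time if its two top grains are not joined within $\Lambda$.

Suppose that $(y,y+1)$ is broken just after a ring at $y$. The new grain does not touch column $y+1$, so a crack on this bond has stayed there. If the grain touches the former top of column $y$, the bond was already broken. Otherwise it touches only column $y-1$. Then $(y-1,y)$ or $(y,y+1)$ was broken, and a crack on either bond is now on $(y,y+1)$. A ring at $y+1$ is symmetric.

A broken bond in $Q$ can therefore be traced backward along a crack. The jumps of a crack form a ring chain, so there are fewer than $20K$ of them, and the trace stays in $Q^+$ back to time $t_0$. If $t_0=0$ this is impossible, since adjacent substrate grains touch. If $t_0>0$ it is a defect of type II.

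Thus no bond in $Q$ is broken. Successive top grains of one column are also joined, through the top grain of an adjacent column.
\end{proof}

Adjacent blocks share an exposed grain. Hence all grains exposed in a connected set of good blocks lie in one up cluster. Sets of bad blocks are called $*$-connected if they are connected through sides or corners.

\begin{lemma}\label{peierls}
There is $c>0$ such that for every $\delta>0$ one can choose $K$ and $q_1<1$ with the following property. For $q\ge q_1$ and $n\ge1$, a given block lies in a $*$-connected set of $n$ bad blocks with probability at most $\delta\exp(-n^c)$.
\end{lemma}

\begin{proof}
Such a set contains $n'=\lceil n/C_1\rceil$ blocks with defects of the same type, whose regions $Q^+$ are at mutual distances greater than $10$. Here $C_1$ is an absolute constant. There are at most $C^n$ choices of the set and of these blocks.

The defects of type I in these blocks are independent. By (\ref{chain}), each has probability at most $p_{\rm I}=CK^2(1-q)+CKe^{-K}$.

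For type II, choose a surviving crack in each of the $n'$ blocks. Record its position at the $K$ integer times in $[(j-1)K,jK)$. These $n'K$ points lie in a connected set of $C_2nK$ sites through a corner of the given block, with $C_2$ absolute. We fix $R_0$ by Lemma~\ref{animal} with $\epsilon=1/(2C_1C_2)$. This fixes $D_0$ and $p_0$ independently of $K$. Outside a single event of probability $\exp[-(C_2nK)^c]$, at least half of the recorded points are not in $U$.

Now fix the starting bonds of the cracks, in at most $(52K)^{n'}$ ways. Follow each crack until it dies, leaves its region $Q^+$, or reaches time $jK$. At each integer time before this at which it satisfies (\ref{steps}), count a \emph{trial}. The trial succeeds if the event of Lemma~\ref{kill} occurs.

Whether a trial takes place is determined by the past, and simultaneous trials use disjoint clocks. Consequently
\[
(1-p_0)^{-\#\text{trials}}\,\mathbf 1\{\text{no success}\}
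\]
is a supermartingale. The probability of at least $n'K/2$ trials without a success is therefore at most $(1-p_0)^{n'K/2}$.

Altogether, the required probability is at most
\[
C^np_{\rm I}^{\,n'}+C^n\bigl[52K(1-p_0)^{K/2}\bigr]^{n'}+\exp\bigl[-(C_2nK)^c\bigr].
\]
Choose $K$ large, and then $q_1$ close to $1$.
\end{proof}

From now on, distances between blocks are counted in blocks. A \emph{circuit} may also be an arch with both ends on the bottom row. By planar duality, a good circuit exists in an annulus unless bad blocks cross it. Likewise, a box is joined to infinity by good blocks unless a bad $*$-circuit surrounds it. Summing Lemma~\ref{peierls} over the positions and sizes of these obstacles, with $\delta$ small, gives two facts for every block $Q_0$.
\begin{enumerate}
\item[(F1)] With probability at least $0.99$, $Q_0$ lies in an infinite connected set of good blocks.
\item[(F2)] With probability at least $1-C\exp(-r^c)$, a good circuit surrounds $Q_0$ between distances $r$ and $2r$ and is joined to infinity by good blocks.
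\end{enumerate}

\begin{proof}[Proof of part (b)]
By (F2) and the Borel--Cantelli lemma, such circuits exist for all large $r$. They are eventually arches, so they give an infinite up cluster containing substrate grains.

A sequence of touching grains traces a connected curve in space-time. The curve consists of the intervals during which the grains are exposed and of unit horizontal links at the contacts. Any two infinite up clusters therefore meet a common good arch, and they coincide by Lemma~\ref{good}.

For $P_L$, consider the rectangle $[L/3,2L/3]\times[0,2L]$. Outside probability $C\exp(-L^c)$, it contains no $*$-connected set of $\lceil\sqrt L\rceil$ bad blocks. Good blocks then cross it vertically. Outside exponentially small probability, every column has rung at least $L$ times by time $2L-K$. The associated up cluster thus reaches a height of $L$ lattice units.

With periodic boundary conditions, let $k_*$ be the largest $k$ with $R_k\le L/100$, and write $R=R_{k_*}$. A regularity event of level at most $k_*$ involves fewer than $L$ columns, so its probability is unchanged. Outside probability $C\exp(-L^c)$, all points up to time $3L$ are $k_*$-regular. Concatenating the estimates at tilt $0$ then gives
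\[
|h(x,u)-v(0)u|\le C(L/R)R^{0.55}\le CR^{0.75},\qquad u\le3L.
\]
This supplies the hypothesis of Lemma~\ref{barrier} at level $k_*$. Hence (\ref{steps}) holds outside $\bigcup_{k<k_*}U_k$. For $n=\lceil\sqrt L\rceil$, the local events and trials in the proof of Lemma~\ref{peierls} now involve $o(L)$ columns. That proof applies unchanged, and the bound on $P_L$ follows as before.
\end{proof}

\subsection{The mass distribution of clusters}

\begin{proof}[Proof of part (a)]
Condition on the clocks and give independent spins to the vacant sites as well. Each up cluster is then contained in a cluster of Bernoulli site percolation on the triangular lattice. Such clusters are finite for $q\le1/2$, and their mass has an exponential tail for $q<1/2$ \cite{Kes}.
\end{proof}

\begin{proof}[Proof of part (c)]
Let $Q_0$ be a block containing $\{x\}\times[t,t+1]$. On the event in (F2), a finite up cluster with a grain exposed in $Q_0$ cannot meet the circuit. Its grains are therefore exposed within distance $2r$ of $Q_0$. There are at most $Cr^2$ such grains, outside probability $e^{-cr^2}$. Take $r$ to be a small multiple of $\sqrt n$. The number of grains landing in column $x$ during $[t,t+1]$ is Poisson with mean one, so the Cauchy--Schwarz inequality gives the upper bound.

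For the lower bound, let $\Gamma$ be the set of grains exposed at a positive time on the boundary of the box of radius $3r$ around $Q_0$. For large $r$, the following events hold together with probability at least $1/2$.
\begin{itemize}
\item A grain lands in column $x$ during $[t,t+1]$. This has probability $1-1/e$.
\item The block $Q_0$ and at least half of the blocks within distance $r$ lie in infinite connected sets of good blocks. By (F1) and Markov's inequality, this has probability at least $0.97$.
\item The circuit of (F2) exists.
\item The set $\Gamma$ has at most $Cr$ grains, and none of them lands within distance $2r+26$ of $Q_0$. This has probability tending to one, since such a grain would have to remain exposed for a time at least $rK/2$.
\end{itemize}
The blocks in the second item are all joined through the circuit. Each grain lands in a bounded number of regions $Q^+$. By Lemma~\ref{good}, the grain in the first item is thus joined to at least $cr^2$ up grains without using $\Gamma$.

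This last event, together with $|\Gamma|\le Cr$, does not depend on the spins in $\Gamma$. Conditionally on it, all those spins are down with probability at least $(1-q)^{Cr}$. The cluster is then confined to the box and is finite. Taking $r$ to be a large multiple of $\sqrt n$ completes the proof.
\end{proof}

\section{CONCLUSIONS}\label{sec:con}

At zero contact energy and without relaxation, the percolation observed in \cite{TA,TA2} is a genuine phase transition of the infinite pile. The mass distribution does change between low and high $q$. Near $q=1$, however, its tail lies between two stretched exponentials, so a power law fitted there cannot describe large clusters.

The constants $q_1$ and $c$ are not explicit. The theorem does not determine the mass distribution for $1/2\le q<q_1$, and a power law at $q_c$ itself remains possible. It also does not cover $\beta J\ne0$ or the relaxation rules II and III of \cite{TA}. For those rules the path representation (\ref{var}) is lost, and the existence of the transition remains open.

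\begin{thebibliography}{99}
\bibitem{TA} K. Trojan and M. Ausloos, \emph{Effects of relaxation processes during deposition of anisotropic grains on a flat substrate}, arXiv:cond-mat/0411703.
\bibitem{TA2} K. Trojan and M. Ausloos, \emph{Clusters in a magnetic toy model for binary granular piles}, arXiv:cond-mat/0403170.
\bibitem{Leb} N. I. Lebovka \emph{et al.}, \emph{Percolation in models of thin film depositions}, arXiv:cond-mat/0209504.
\bibitem{Sep} T. Sepp\"al\"ainen, \emph{Strong law of large numbers for the interface in ballistic deposition}, arXiv:math/9906193.
\bibitem{Pen} M. D. Penrose, \emph{Growth and roughness of the interface for ballistic deposition}, arXiv:math/0608540.
\bibitem{Sud} T. Sudijono, \emph{A linear variance bound for ballistic deposition}, arXiv:2609.24056.
\bibitem{Cha} S. Chatterjee, \emph{Existence of stationary ballistic deposition on the infinite lattice}, arXiv:2110.10294.
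\bibitem{Ald} D. J. Aldous, \emph{Weak concentration for first passage percolation times on graphs and general increasing set-valued processes}, ALEA \textbf{13}, 925 (2016).
\bibitem{OAI} OpenAI, \emph{Strict convexity and differentiability of the planar exponential first-passage limit shape}, preprint (2026), github.com/openai/math.
\bibitem{JRS} C. Janjigian, F. Rassoul-Agha and T. Sepp\"al\"ainen, \emph{Differentiability of the shape function in the planar corner growth model}, arXiv:2611.33433.
\bibitem{New} C. M. Newman, \emph{A surface view of first-passage percolation}, in Proc. ICM Z\"urich 1994 (Birkh\"auser, Basel, 1995).
\bibitem{BHS} I. Benjamini, O. H\"aggstr\"om and O. Schramm, \emph{On the effect of adding $\epsilon$-Bernoulli percolation to everywhere percolating subgraphs of $\mathbb Z^d$}, arXiv:math/9906002.
\bibitem{DZ} K. Dzhaparidze and J. H. van Zanten, \emph{On Bernstein-type inequalities for martingales}, Stochastic Process. Appl. \textbf{93}, 109 (2001).
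\bibitem{Kes} H. Kesten, \emph{Percolation Theory for Mathematicians} (Birkh\"auser, Boston, 1982).
\end{thebibliography}

\end{document}
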